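\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\title{A Short Proof of the Niceness Bounds\\ for Unique Sink Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niceness is a parameter of Unique Sink Orientations (USO) that bounds the
running time of the Random Edge pivot rule. Answering questions of Welzl,
G\"artner and Thomas showed that its worst value in dimension $n\geq 4$ is $n$
for general USO and $n-2$ for acyclic USO. We give a short, self-contained
proof of their theorem. For the upper bound, a single extremal choice deals
with every vertex in the same way. For the lower bound, we obtain an extremal
acyclic USO by reversing just a matching in the uniform orientation.
\end{abstract}

\section{Introduction}

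Whether the simplex method has a polynomial pivot rule is a long-standing
question in optimization. \emph{Unique sink orientations} (USO) are a
combinatorial setting in which pivot rules can be studied. They are the
orientations of the hypercube graph in which each face has exactly one sink.
They go back to work of Stickney and Watson on linear complementarity
problems~\cite{StiWat}, and Szab\'o and Welzl began their study as abstract
objects~\cite{SW}.

The \emph{Random Edge} rule searches for the global sink by repeatedly
following a random outgoing edge. Morris showed that it may need
superexponentially many steps on cyclic USO~\cite{morris}. For acyclic USO
(AUSO), superpolynomial lower bounds are due to Matou\v{s}ek and
Szab\'o~\cite{ms06} and to Hansen and Zwick~\cite{hz16}.

To measure the progress of such a walk, Welzl~\cite{welzl} proposed the
\emph{reachmap} of a vertex, which records the coordinates that a walk from
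this vertex can still use. A USO is \emph{$i$-nice} if, until the sink is
reached, the reachmap can always be made smaller within $i$ steps. On an
$i$-nice USO of dimension $n$, Random Edge takes $O(n^{i+1})$ steps in
expectation~\cite{GT}. Every USO is $n$-nice, and Welzl asked whether this can
be improved, especially for AUSO. G\"artner and Thomas~\cite{GT} gave the
complete answer: the bound $n$ is best possible in general, while for AUSO
with $n\geq 4$ the best possible bound is $n-2$.

In this paper we prove these three statements from the definitions
(Theorems~\ref{thm:cyclic}, \ref{thm:upper} and~\ref{thm:lower}). The new
parts are the two proofs for AUSO. The only earlier proofs that we know of are
those in~\cite{GT}, and ours build on them as follows.

The upper bound proof in~\cite{GT} first determines the configuration of the
three vertices at the sink end of a topological order. A distinction of three
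cases then handles all vertices but one. For the remaining vertex, the order
is followed until it leaves a certain Hamming ball of radius one. We keep only
this last idea. Our observation is that it works for a ball with an
\emph{arbitrary} center, with no information about the vertices near the sink.
The preparatory analysis and its cases can therefore be dropped.

The lower bound construction in~\cite{GT} reverses three kinds of edges in a
uniform orientation: those of a $2$-face, alternate edges of a zigzag path,
and a family of parallel edges. We also use a zigzag and parallel edges, but
we arrange that the zigzag runs through all coordinates from the sink of a
facet. This makes the $2$-face unnecessary. The reversed edges now form a
matching, so the USO property is immediate, and one facet sink accounts for
all the reachmaps that we need.

Section~\ref{sec:prelim} contains the definitions and two standard lemmas,
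with proofs. The bounds are proved in Section~\ref{sec:bounds}.

\section{Preliminaries}\label{sec:prelim}

The vertices of the $n$-cube are the subsets of $[n]=\{1,\ldots,n\}$, and
$\oplus$ denotes symmetric difference. An edge \emph{on coordinate $j$} joins
$v$ and $v\oplus\{j\}$. The \emph{faces} are the sets
$F_{J,v}=\{w : v\oplus w\subseteq J\}$ with $J,v\subseteq[n]$; a face with
$|J|=n-1$ is a \emph{facet}. A directed edge is \emph{forward} if it points to
the larger of its two sets, and \emph{backward} otherwise.

In an orientation of the cube, a \emph{sink} of a face is a vertex of that
face with no outgoing edge inside it. An \emph{$n$-USO} is an orientation of
the $n$-cube in which every face has exactly one sink. It is an
\emph{$n$-AUSO} if it has no directed cycle. The sink of the whole cube is the
\emph{global sink}.

\subparagraph*{Reachmap and niceness.}
Fix a USO. We say that $v$ \emph{reaches} $u$ if there is a directed path,
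possibly of length zero, from $v$ to $u$. The least length of such a path is
$d(v,u)$. The \emph{reachmap} $r(v)$ is the set of coordinates on which some
vertex reached by $v$ has an outgoing edge. Thus $r(u)\subseteq r(v)$ whenever
$v$ reaches $u$, and only the global sink has an empty reachmap. A vertex $v$
is \emph{$i$-covered} by $u$ if $d(v,u)\leq i$ and $r(u)\subsetneq r(v)$. The
USO is \emph{$i$-nice} if each vertex other than the global sink is
$i$-covered by some vertex.

The first lemma is folklore.

\begin{lemma}\label{lem:path}
In a USO, let $u$ be the sink of a face that contains $v$. Then some directed
path from $v$ to $u$ uses each coordinate of $v\oplus u$ once, and no other
coordinate.
\end{lemma}
\begin{proof}
The vertex $u$ is also the unique sink of the subface $F_{v\oplus u,u}$. So if
$v\neq u$, then $v$ has an outgoing edge on a coordinate in $v\oplus u$.
Follow this edge and repeat.
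\end{proof}

\subparagraph*{Flip-matching orientations.}
For a matching $M$ of the cube, let $\psi_M$ be the orientation in which the
edges of $M$ are forward and all other edges are backward. These
\emph{flip-matching orientations} appear in work of
Matou\v{s}ek~\cite{matousek} and of Schurr and Szab\'o~\cite{ss04}, as does
the next lemma.

\begin{lemma}\label{lem:matching}
For every matching $M$, the orientation $\psi_M$ is a USO.
\end{lemma}
\begin{proof}
Let $F$ be a face and $b$ its smallest set. A vertex of $F$ with at least
$|b|+2$ elements has two edges to subsets in $F$. At most one of them is in
$M$, so this vertex is not a sink of $F$. This leaves $b$ and its neighbors in
$F$. If $b$ is matched to none of these neighbors, they all point to $b$, and
$b$ is the only sink. If $b$ is matched to one of them, say $b'$, then
$b\to b'$ and the others point to $b$. The remaining edges of $b'$ in $F$ join
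it to supersets and are not in $M$, so $b'$ is the only sink.
\end{proof}

\section{Tight bounds on niceness}\label{sec:bounds}

By Lemma~\ref{lem:path}, the global sink $n$-covers every other vertex, so
every $n$-USO is $n$-nice. We first recall why this cannot be improved in
general, and then prove the two bounds for AUSO.

\subsection{A cyclic USO that is only $n$-nice}

The following construction and its proof are those of~\cite{GT}, up to a
reflection of the cube. We include them for completeness.

\begin{theorem}\label{thm:cyclic}
For every $n\geq 3$, there is a cyclic $n$-USO that is not $(n-1)$-nice.
\end{theorem}
\begin{proof}
Match $\{i\}$ to $\{i,i+1\}$ for each $i\in[n]$, reading $n+1$ as $1$. Since
$n\geq 3$, this is a matching $M$. The USO $\psi_M$ has global sink
$\emptyset$ and contains the cycle
\[
\{1\}\to\{1,2\}\to\{2\}\to\{2,3\}\to\cdots\to\{n\}\to\{n,1\}\to\{1\},
\]
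which visits all singletons and uses all coordinates. By Lemma~\ref{lem:path},
every nonempty set reaches $\emptyset$, and it passes a singleton on the way.
So every nonempty set has reachmap $[n]$. The vertex $[n]$ can therefore be
covered only by $\emptyset$, which is $n$ steps away.
\end{proof}

\subsection{The upper bound for AUSO}

To cover a vertex $v$, we take the last vertex, in a topological order, among
those at Hamming distance at most $n-2$ from $v$.

\begin{theorem}\label{thm:upper}
For every $n\geq 4$, every $n$-AUSO is $(n-2)$-nice.
\end{theorem}
\begin{proof}
Let $v$ be a vertex other than the global sink. After relabeling each vertex
$w$ as $w\oplus v\oplus[n]$, we may assume that $v=[n]$. Call a vertex
\emph{large} if it has at least two elements. By acyclicity, there is a large
vertex $u$ that reaches no other large vertex. We show that $u$ is the
required cover.

All supersets of $u$ are large, so $u$ is the sink of the face that they form.
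Lemma~\ref{lem:path} gives
\[
d(v,u)=n-|u|\leq n-2
\qquad\text{and}\qquad
r(v)\supseteq r(u)\cup([n]\setminus u).
\]
If $u$ is the global sink, then $r(u)=\emptyset\neq r(v)$ and we are done.
Otherwise $u$ points to a vertex that is not large, so $|u|=2$. Since
$n\geq 4$, at least two coordinates lie outside $u$. It suffices to show that
at most one of them is in $r(u)$.

Let $j\in r(u)\setminus u$. Then $u$ reaches a vertex that contains $j$. The
only such vertex that is not large is $\{j\}$, so $u$ reaches $\{j\}$, and the
only neighbor of $\{j\}$ that $u$ can reach is $\emptyset$. Hence the path
from $u$ enters $\{j\}$ from $\emptyset$, and no edge leaves $\{j\}$. Thus
$\{j\}$ is the global sink, which can hold for at most one $j$.
\end{proof}

The assumption $n\geq 4$ is needed, as there is a $3$-AUSO that is not
$1$-nice~\cite{GT}.

\subsection{The lower bound for AUSO}

We cut open the cycle from Theorem~\ref{thm:cyclic} and send all sets with at
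least three elements to the beginning of the resulting path.

\begin{theorem}\label{thm:lower}
For every $n\geq 4$, there is an $n$-AUSO that is not $(n-3)$-nice. It can be
chosen to be a flip-matching orientation.
\end{theorem}
\begin{proof}
Let $M$ consist of the edges
\[
\begin{array}{ll}
\{i\}\to\{i,i+1\} & \text{for } 1\leq i<n,\\[2pt]
w\to w\cup\{1\}   & \text{for } 1\notin w \text{ and } |w|\geq 3.
\end{array}
\]
Each line describes a matching. The first involves only sets of size at most
two, and the second only sets of size at least three. So $M$ is a matching,
and $\psi_M$ is a USO by Lemma~\ref{lem:matching}. It contains the path
\[
P:\quad
\{1\}\to\{1,2\}\to\{2\}\to\{2,3\}\to\cdots\to\{n-1,n\}\to\{n\}\to\emptyset .
\]

\begin{claim}
$\psi_M$ is acyclic.
\end{claim}
A pair $\{i,i+1\}$ points only to $\{i+1\}$, a singleton points only to its
successor on $P$ and to $\emptyset$, and $\emptyset$ is the global sink. So
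every edge out of a vertex of $P$ leads to a later vertex of $P$, and no cycle
meets $P$. Away from $P$, all forward edges are on coordinate $1$. A cycle has
a forward edge on each coordinate that it uses, so it could use only
coordinate $1$, which is impossible.

\begin{claim}\label{cl:full}
Every vertex with at least three elements has reachmap $[n]$.
\end{claim}
From $\{1,2\}$ onward, $P$ deletes the elements $1,2,\ldots,n$ in turn, so
$r(\{1,2\})=[n]$. The only outgoing edge of $\{1,2\}$ is on coordinate $1$.
Hence $\{1,2\}$ is the sink of the facet of sets containing $1$, and by
Lemma~\ref{lem:path} all these sets reach it. Any other set $w$ with
$|w|\geq 3$ reaches it through the edge $w\to w\cup\{1\}$. This proves the
claim.

Finally, every vertex within $n-3$ steps of $[n]$ has at least three elements.
By Claim~\ref{cl:full}, it has the same reachmap as $[n]$. So the vertex
$[n]$, which is not the global sink, is not $(n-3)$-covered.
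\end{proof}

\section{Conclusions}

We have reproved the theorem of G\"artner and Thomas using only two elementary
lemmas on USO. The proof shows where the gap between $n$ and $n-2$ comes from:
acyclicity is used once, to find a large vertex that reaches no other. It also
shows that both extremal values already occur among flip-matching
orientations. Our arguments do not decide whether $n-2$ is attained by AUSO
that arise from linear programs.

\end{document}
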